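\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\E}{\mathsf{E}}
\newcommand{\CK}{\mathsf{C}}
\newcommand{\Km}{\mathsf{K}^{\mu}_I}
\newcommand{\Sm}{\mathsf{S4}^{\mu}_I}
\newcommand{\SC}{\mathsf{S4}^{C}_I}
\newcommand{\Lg}{\mathsf{L}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Ult}{\mathit{Ult}\,}
\newcommand{\Sig}[1]{\mathbf{\Sigma}^0_{#1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\title{On completions of modal $\mu$-algebras and topological semantics
of the modal $\mu$-calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
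We prove that a modal $\mu$-algebra embeds into a complete one exactly when it
validates certain non-well-founded derivations, and that it then embeds into a
powerset algebra. This yields strong completeness of the full polymodal
$\mu$-calculus for neighbourhood and topological semantics: Kozen's calculus
captures local consequence, and non-well-founded derivations capture global
consequence. In the topological case, the single space $\Q^I$ suffices for
countable languages. We also find the exact complexity of global consequence
and deduce that, in contrast to the logic of common knowledge, no well-founded
calculus with an analytic set of rules is complete for it.\\\\
\textit{Keywords:} modal $\mu$-calculus, common knowledge, $\mu$-algebras,
completions, topological semantics, strong completeness, non-well-founded
derivations
\end{abstract}

\section{Introduction}
The modal $\mu$-calculus $\Km$ \cite{Koz83} has a connective $\Box_i$ for every
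member of a finite non-empty set $I$, together with least and greatest fixed
points of positive expressions. Adding the axioms of $\mathsf{S4}$ for each
$\Box_i$ gives the system $\Sm$, which is interpreted in sets carrying one
topology for each agent $i\in I$. Common knowledge is one particular fixed
point, $\CK\varphi=\nu x.(\E\varphi\wedge\E x)$, where $\E$ is the conjunction
of the $\Box_i$. The language also contains the polytopological dynamic logic
of \cite{DF26} and arbitrary alternations of least and greatest fixed points.

Over Kripke models, compactness fails already for $\CK$. Shamkanov
\cite{Sham21} showed that topological models behave better. The logic of common
knowledge $\SC$ is strongly complete for local consequence, where the
assumptions hold at a point. Its extension by an $\omega$-rule is strongly
complete for global consequence, where they hold everywhere. These results rest
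on a representation theorem: an $\SC$-algebra embeds into a complete algebra,
and into the algebra of an $I$-topological space, if and only if
\begin{equation}\label{omega}
\bigl(\forall j\in\N\;\; a_j\leqslant f(a_{j+1})\bigr)
\Longrightarrow a_0\leqslant \nu z.f(z)
\end{equation}
for all mappings of the form $f(z)=\E d\wedge\E z$.

For general $\mu$-algebras, completions were studied by Santocanale
\cite{San08}. He used the dual of \eqref{omega} to produce algebras with no
completion, and showed that this is the only obstruction for lattices with a
single least fixed point. He also pointed out that his construction breaks down
when both kinds of fixed points are present, and that other conditions are
needed. For one agent and a countable language, Goldblatt and Hodkinson
\cite{GH16} proved strong local completeness of $\Sm$ for every dense-in-itself
metric space. Their proof reduces the one-agent language to the tangled closure
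operators.

Here we treat all fixed points and any finite number of agents. We characterize
the completable modal $\mu$-algebras of arbitrary cardinality and represent
them in powerset algebras (Theorem~\ref{rep}). We obtain strong local and
global completeness for $\Km$ over neighbourhood frames and for $\Sm$ over
$I$-topological spaces (Theorem~\ref{top}). For countable languages, we replace
the class of all $I$-topological spaces by the single space $\Q^I$ with its
coordinate topologies (Theorem~\ref{rat}). This strengthens the completeness
theorem of \cite{Sham21} even for $\SC$, and it extends the completeness of
fixed-point-free bimodal $\mathsf{S4}$ for $\Q\times\Q$ \cite{BBCS06}. Lastly,
we compute the complexity of global consequence (Theorem~\ref{compl}). It
follows that non-well-founded derivations cannot be replaced by an
$\omega$-rule, and that condition \eqref{omega}, even for all definable $f$,
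does not imply completability.

Several of our tools are borrowed. The calculus and its proof-search game adapt
those of Niwi\'nski and Walukiewicz \cite{NW96} to infinite sets of
assumptions, and signatures go back to Streett and Emerson \cite{SE89}. The
reduction of $\mathsf{S4}$ to $\mathsf{K}$ is an algebraic form of a
translation used in \cite{GH16}. The idea of matching non-well-founded
derivations with global neighbourhood consequence comes from Shamkanov's work
on provability logics (see \cite{Sham25}).

\section{Finite and non-well-founded derivations}\label{s2}
We begin with the language, Kozen's calculus and the infinitary derivations
used below.

Let $\mathit{Var}$ be an infinite set of propositional variables $p,q,\dots$,
of any cardinality. Let $x,y,\dots$ range over a separate countably infinite
set of fixed-point variables. \emph{Terms} are given by the grammar
\[\theta::=\bot\mid\top\mid p\mid\bar p\mid x\mid\theta\wedge\theta\mid
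\theta\vee\theta\mid\Box_i\theta\mid\Diamond_i\theta\mid\mu x.\theta\mid
\nu x.\theta .\]
The letter $\eta$ stands for $\mu$ or $\nu$. A \emph{formula} is a term without
free fixed-point variables, a \emph{subformula} is a subterm that is a formula,
and a \emph{$\mu$-formula} is a formula $\mu x.\theta$. The negation
$\neg\theta$ interchanges $\bot$ and $\top$, $p$ and $\bar p$, $\wedge$ and
$\vee$, $\Box_i$ and $\Diamond_i$, $\mu$ and $\nu$, and leaves fixed-point
variables unchanged. The connectives $\to$ and $\leftrightarrow$ are defined as
usual.

The \emph{successors} of $\varphi\wedge\psi$ and of $\varphi\vee\psi$ are
$\varphi$ and $\psi$. The successor of $\Box_i\varphi$ and of
$\Diamond_i\varphi$ is $\varphi$, and that of $\chi=\eta x.\theta$ is
$\theta[\chi/x]$. The closure of a formula under successors is finite
\cite{Koz83}.

The calculus $\Km$ consists of the following.\medskip

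\textit{Axiom schemas:}
\begin{itemize}
\item[(i)] classical tautologies;
\item[(ii)] $\Box_i(\varphi\to\psi)\to(\Box_i\varphi\to\Box_i\psi)$;
\item[(iii)] $\theta[\mu x.\theta/x]\to\mu x.\theta$.
\end{itemize}

\textit{Inference rules:}
\[\mathsf{mp}\;\frac{\varphi\qquad\varphi\to\psi}{\psi},\qquad
\mathsf{nec}\;\frac{\varphi}{\Box_i\varphi},\qquad
\mathsf{ind}\;\frac{\theta[\varphi/x]\to\varphi}{\mu x.\theta\to\varphi}.\]
The calculus $\Sm$ has the additional axioms $\Box_i\varphi\to\varphi$ and
$\Box_i\varphi\to\Box_i\Box_i\varphi$. From now on, $\Lg$ is either of the two
calculi. We let $\mathit{Ax}$ be the set of these additional axioms if
$\Lg=\Sm$, and the empty set if $\Lg=\Km$.

A term is \emph{guarded} if, for each of its subterms $\eta x.\theta$, all free
occurrences of $x$ in $\theta$ lie under modal connectives of $\theta$.

\begin{proposition}[Kozen \cite{Koz83}, Walukiewicz \cite{Wal00}]\label{KW}
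Every formula valid in all Kripke frames is provable in $\Km$. Every formula is
equivalent in $\Km$ to a guarded one.
\end{proposition}

A \emph{sequent} is a finite set of formulas $\Delta$, understood as the
assertion that $\bigwedge\Delta$ is contradictory. It is \emph{initial} if it
contains $\bot$ or a pair $p,\bar p$. Consider the rules
\begin{gather*}
\wedge\;\frac{\Delta,\varphi,\psi}{\Delta}\;(\varphi\wedge\psi\in\Delta),\qquad
\vee\;\frac{\Delta,\varphi\qquad\Delta,\psi}{\Delta}\;
(\varphi\vee\psi\in\Delta),\qquad
\mathsf{as}\;\frac{\Delta,\xi}{\Delta},\\[1ex]
\eta\;\frac{\Delta,\theta[\eta x.\theta/x]}{\Delta}\;(\eta x.\theta\in\Delta),
\qquad
\Diamond_i\;\frac{\{\psi\mid\Box_i\psi\in\Delta\},\varphi}{\Delta}\;
(\Diamond_i\varphi\in\Delta).
\end{gather*}
The formula in the side condition is \emph{principal}. Formulas of the
conclusion are joined to formulas of a premise by \emph{links}. An
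\emph{active} link goes from the principal formula to each of its successors
displayed in that premise. In the rule $(\Diamond_i)$, there is also an active
link from each $\Box_i\psi\in\Delta$ to $\psi$. In the other rules, which we
call \emph{non-modal}, an \emph{idle} link goes from each member of $\Delta$ to
the same formula in the premise.

A \emph{thread} on an infinite branch is an infinite chain of consecutive
links, starting at any height. It is a \emph{$\mu$-thread} if there is a
$\mu$-formula $\chi$ such that $\chi$ is a subformula of all but finitely many
formulas of the thread and infinitely many active links of the thread start at
$\chi$. An \emph{$\infty$-derivation of $\Delta$ from $\Sigma$} is a possibly
infinite tree with root $\Delta$, built by the above rules, in which all leaves
are initial, the rule $(\mathsf{as})$ is used only with $\xi\in\Sigma$, and
every infinite branch has a $\mu$-thread. Such a tree is countable.

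We define three derivability relations, reading
$\bigwedge\emptyset\to\varphi$ as $\varphi$:
\begin{itemize}
\item $\Gamma\vdash_l\varphi$ if $\Lg\vdash\bigwedge\Gamma_0\to\varphi$ for
some finite $\Gamma_0\subset\Gamma$;
\item $\Sigma\vdash_g\varphi$ if $\{\neg\varphi\}$ has an $\infty$-derivation
from $\Sigma\cup\mathit{Ax}$;
\item $\Sigma;\Gamma\vdash\varphi$ if
$\Sigma\vdash_g\bigwedge\Gamma_0\to\varphi$ for some finite
$\Gamma_0\subset\Gamma$.
\end{itemize}

\section{Algebraic semantics}\label{s3}
The aim of this section is to show that $\infty$-derivations describe exactly
what holds in complete algebras.

A \emph{modal algebra} is a Boolean algebra with operations $\Box_i$, $i\in I$,
that preserve $1$ and $\wedge$. We write $\Diamond_i a=\neg\Box_i\neg a$. A
\emph{valuation} $v$ assigns elements to the variables of both kinds. It is
extended to terms recursively. For the monotone mapping
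$f(a)=v[x\mapsto a](\theta)$, the value $v(\mu x.\theta)$ is the least $a$ with
$f(a)\leqslant a$, and $v(\nu x.\theta)$ is the greatest $a$ with
$a\leqslant f(a)$. These elements are fixed points of $f$, denoted by $\mu f$
and $\nu f$. If they always exist, the algebra is a \emph{$\mu$-algebra}, or a
\emph{$\Km$-algebra}. It is an \emph{$\Sm$-algebra} if, moreover,
$\Box_i\Box_i a=\Box_i a\leqslant a$ for all $a$ and $i$. \emph{Embeddings} are
required to preserve the values of all formulas, and \emph{subalgebras} to be
closed under them.

Every complete modal algebra $\B$ is a $\mu$-algebra. For a monotone $f$ on
$\B$, we use the approximants $f^\alpha=\bigvee_{\beta<\alpha}f(f^\beta)$.
They increase, and $f^\kappa=\mu f$ for any infinite cardinal $\kappa>|\B|$.
In a product of complete algebras, values are computed coordinatewise.

The axioms of $\Lg$ have value $1$ in all $\Lg$-algebras, and its rules
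preserve the value $1$. Conversely, let a set of formulas $T$ contain these
axioms and be closed under the rules. Then formulas modulo equivalence in $T$
form an $\Lg$-algebra, the \emph{Lindenbaum--Tarski algebra} of $T$, in which
terms are evaluated by substitution. This is seen by induction on terms: (iii)
and $(\mathsf{ind})$ give the case of $\mu$, and the case of $\nu$ is dual.

For a $\mu$-algebra $\A$, let $\A^*$ be the same Boolean algebra with the
operations $\Box^*_i a=\nu y.(a\wedge\Box_i y)$. Let $\theta^*$ be obtained
from $\theta$ by replacing each $\Box_i(\cdot)$ with
$\nu y.(\cdot\wedge\Box_i y)$ and each $\Diamond_i(\cdot)$ with
$\mu y.(\cdot\vee\Diamond_i y)$, where $y$ is fresh.

\begin{lemma}\label{star}
$\A^*$ is an $\Sm$-algebra, and the value of $\theta$ in $\A^*$ is the value of
$\theta^*$ in $\A$. An embedding of $\A$ into $\B$ is also an embedding of
$\A^*$ into $\B^*$. If $\A$ is an $\Sm$-algebra, then $\A^*=\A$.
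\end{lemma}
\begin{proof}
The element $\Box_i^*a$ is the greatest $b\leqslant a$ with
$b\leqslant\Box_i b$. The set $\{b\mid b\leqslant\Box_i b\}$ contains $1$ and
is closed under $\wedge$, so $\Box^*_i$ is an interior operator. It equals
$\Box_i$ if $\Box_i$ is one. The assertion about values follows by induction on
$\theta$, and it implies the assertion about embeddings.
\end{proof}

Adapting the terminology of \cite{Sham21}, we call a $\mu$-algebra
\emph{standard} if, for every valuation $v$, we have $v(\bigwedge\Delta)=0$
whenever $\Delta$ has an $\infty$-derivation from $\{\xi\mid v(\xi)=1\}$. An
$\infty$-derivation involves only countably many variables. Hence this notion
does not depend on $\mathit{Var}$, and an algebra is standard if and only if
all its countable subalgebras are. In particular, standardness passes to
subalgebras.

\begin{proposition}\label{sound}
Every complete modal algebra is standard.
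\end{proposition}
\begin{proof}
Let $v$ be a valuation in a complete algebra $\B$, and let $\pi$ be an
$\infty$-derivation of $\Delta_0$ from formulas of value $1$. Suppose that
$v(\bigwedge\Delta_0)\neq0$. List the subformulas of the formulas of $\pi$
without repetition as $\chi_0,\chi_1,\dots$, so that each comes after its
proper subformulas. Fix an infinite cardinal $\kappa>|\B|$.

A \emph{signature} is a function $s\colon\N\to\kappa+1$. For a valuation $w$,
define $w^s(\theta)$ by the same recursion as $w(\theta)$, with one exception:
a listed formula $\chi_k=\mu x.\theta'$ receives the approximant $f^{s(k)}$ of
the mapping $f(b)=w[x\mapsto b]^s(\theta')$. The constant signature $\kappa$
gives the ordinary values.

Suppose that $\chi_k=\eta x.\theta$ is principal somewhere in $\pi$. The
mapping $f(b)=v[x\mapsto b]^s(\theta)$ depends only on the values of $s$ below
$k$. Let $s_\beta$ agree with $s$ below $k$, be $\beta$ at $k$, and be $\kappa$
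above $k$. Then
\[v^{s_\beta}(\theta[\chi_k/x])=f(v^{s_\beta}(\chi_k)).\]
Indeed, a subterm $\mu y.\theta'$ that becomes a formula only after the
substitution then contains $\chi_k$ properly. Its index exceeds $k$, so it is
still evaluated as a least fixed point. Consequently,
\begin{equation}\label{unfold}
v^s(\chi_k)=
\begin{cases}
v^{s_{s(k)}}(\theta[\chi_k/x])&\text{if }\eta=\nu,\\
\bigvee_{\beta<s(k)}v^{s_\beta}(\theta[\chi_k/x])&\text{if }\eta=\mu.
\end{cases}
\end{equation}

We construct a branch $\Delta_0,\Delta_1,\dots$ of $\pi$ and signatures
$s_{n,\varphi}$ for $\varphi\in\Delta_n$ such that
$c_n=\bigwedge_{\varphi\in\Delta_n}v^{s_{n,\varphi}}(\varphi)\neq0$. At the
root, all signatures are constantly $\kappa$. At each step, signatures are
passed along the links unchanged, with the following provisions.
\begin{itemize}
\item For $(\vee)$, we go to a premise whose new disjunct, evaluated with the
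signature of the principal formula, has non-zero meet with $c_n$.
\item For $(\eta)$, the active link passes a signature $s_\beta$ from
\eqref{unfold} for which the value of the successor has non-zero meet with
$c_n$. It exists because $\wedge$ distributes over arbitrary joins.
\item For $(\mathsf{as})$, the formula $\xi$ receives the constant signature
$\kappa$.
\end{itemize}
A formula that receives several signatures keeps the lexicographically least
one. The new meet is non-zero. For $(\Diamond_i)$, this is because
$\Diamond_i a\wedge\Box_i b\neq0$ implies $a\wedge b\neq0$. So no $\Delta_n$ is
initial, and the branch is infinite.

Along a link starting at $\chi_k$, the restriction of the signature to
$\{0,\dots,k\}$ does not increase lexicographically. It decreases if the link
is active and $\chi_k$ is a $\mu$-formula. Take a $\mu$-thread on the branch,
witnessed by $\chi_m$. From some point on, its formulas have indices
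$k\geqslant m$. Thus the restrictions of its signatures to $\{0,\dots,m\}$
eventually never increase, and they decrease infinitely often. This is
impossible.
\end{proof}

For the converse, we need a way of verifying formulas in an algebra that may
have no atoms.

\begin{lemma}\label{graph}
Let $v$ be a valuation in a complete modal algebra. Suppose that each vertex
$g$ of a directed graph carries a formula $\varphi_g$ and an element $b_g$, and
that $\varphi_h$ is a successor of $\varphi_g$ whenever $g\to h$. Put
$S_g(\psi)=\bigvee\{b_h\mid g\to h,\ \varphi_h=\psi\}$ and assume that
\begin{itemize}
\item[(a)] $b_g\leqslant v(\varphi_g)$ if $\varphi_g$ is $\bot$, $\top$, $p$ or
$\bar p$;
\item[(b)] $b_g\leqslant S_g(\varphi)\circ S_g(\psi)$ if
$\varphi_g=\varphi\circ\psi$, where $\circ\in\{\wedge,\vee\}$;
\item[(c)] $b_g\leqslant\heartsuit S_g(\psi)$ if $\varphi_g=\heartsuit\psi$,
where $\heartsuit\in\{\Box_i,\Diamond_i\}$;
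\item[(d)] $b_g\leqslant S_g(\theta[\varphi_g/x])$ if
$\varphi_g=\eta x.\theta$;
\item[(e)] there is no infinite path on which some $\mu$-formula occurs
infinitely often and is a subformula of every formula.
\end{itemize}
Then $b_g\leqslant v(\varphi_g)$ for all $g$.
\end{lemma}
\begin{proof}
A \emph{$\chi$-path} is a finite path, possibly of length $0$, all of whose
formulas have $\chi$ as a subformula. Let $H_g(\chi)$ be the set of vertices
$h$ with $\varphi_h=\chi$ that are reachable from $g$ by a $\chi$-path, and put
$R_g(\chi)=\bigvee\{b_h\mid h\in H_g(\chi)\}$. If there is a path from $g$ to
$k$ whose formulas, except possibly the last, have $\chi$ as a subformula, then
\begin{equation}\label{mono}
R_k(\chi)\leqslant R_g(\chi).
\end{equation}
For a substitution $\sigma$ of formulas for fixed-point variables, let
$v_{g,\sigma}$ agree with $v$ on $\mathit{Var}$ and send each $x$ to
$R_g(\sigma x)$. We prove by induction on the term $\theta$ that, for all $g$
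and $\sigma$,
\[\varphi_g=\theta\sigma\Longrightarrow b_g\leqslant v_{g,\sigma}(\theta).\]
The lemma is the case $\theta=\varphi_g$.

Constants and literals are covered by (a). If $\theta=x$, then
$g\in H_g(\sigma x)$. The Boolean and modal cases follow from (b), (c), the
induction hypothesis and \eqref{mono}, since $\sigma x$ is a subformula of
$\varphi_g$ for every $x$ free in $\theta$.

Let $\theta=\eta y.\theta'$. Put $\chi=\varphi_g$, $H=H_g(\chi)$ and
$f(b)=v_{g,\sigma}[y\mapsto b](\theta')$. For $h,h'\in H$, write $h'\prec h$ if
a $\chi$-path of positive length leads from $h$ to $h'$. Suppose that $h\in H$
and $h\to k$. Then $\varphi_k=\theta'\sigma'$ for
$\sigma'=\sigma[y\mapsto\chi]$, and
$R_k(\chi)\leqslant\bigvee_{h'\prec h}b_{h'}$. By \eqref{mono}, we also have
$R_k(\sigma x)\leqslant R_g(\sigma x)$ for every $x$ free in $\theta$. Thus (d)
and the induction hypothesis give
\[b_h\leqslant f\Bigl(\bigvee_{h'\prec h}b_{h'}\Bigr)\qquad
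\text{for all }h\in H.\]
If $\eta=\nu$, we get $R_g(\chi)\leqslant f(R_g(\chi))$, whence
$b_g\leqslant R_g(\chi)\leqslant\nu f$. If $\eta=\mu$, then $\prec$ is
well-founded by (e). Induction on $\prec$ shows that $b_h\leqslant\mu f$ for
all $h\in H$, including $h=g$.
\end{proof}

\begin{proposition}\label{counter}
If $\Delta$ has no $\infty$-derivation from $\Sigma$, then there is a valuation
$v$ in a complete modal algebra such that $v(\bigwedge\Delta)\neq0$ and
$v(\xi)=1$ for all $\xi\in\Sigma$.
\end{proposition}
\begin{proof}
Consider the following game, which starts at $\Delta$. In each round, Prover
chooses a rule application whose conclusion is the current sequent, using
$(\mathsf{as})$ only with $\xi\in\Sigma$, and Refuter chooses a premise. Prover
wins if an initial sequent is reached, or if the play is infinite and has a
$\mu$-thread. Refuter wins all other plays. A winning strategy for Prover gives
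an $\infty$-derivation, so Prover has none.

We check that the set of infinite plays with a $\mu$-thread is $\Sig3$, where
the set of moves is discrete. After deleting an initial part, a $\mu$-thread
starts at its witness $\chi$ and stays among those members of the closure of
$\chi$ that have $\chi$ as a subformula. Fix an enumeration of each of these
finite sets, beginning with $\chi$, and of each sequent. Given $n,k,m$,
consider the plays in which the $k$-th formula of the $n$-th sequent is a
$\mu$-formula whose associated set has $m$ members. Record, for each subsequent
round, the idle and active links between these $m$ formulas. This maps plays
continuously to infinite words over a finite alphabet, and the existence of the
required thread is recognized by a non-deterministic B\"uchi automaton. By
McNaughton's theorem \cite{McN66}, the language of such an automaton is a
Boolean combination of $\Sig2$ sets. It remains to take the union over $n,k,m$.

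Borel games on an arbitrary set of moves are determined, by Martin's theorem
\cite[Theorem 20.5]{Kec95}. Hence Refuter has a winning strategy. Let $P$ be
the set of positions that are consistent with it and consist of finitely many
complete rounds. Let $\Delta_t$ be the last sequent of $t\in P$; it is never
initial. Write $u\preceq t$ if $u$ extends $t$ by zero or more non-modal
rounds. In this case $\Delta_t\subset\Delta_u$.

Let $\B$ be the complete Boolean algebra of regular open subsets of $P$, where
the open sets are the downward closed ones. Let $[t]$ be the least regular open
set containing $t$. Then $0\neq[u]\leqslant[t]$ for $u\preceq t$, and
$\bigvee_{t\in P}[t]=1$. Two positions with a common lower bound are
comparable, so $[t]\wedge[u]=0$ for incomparable $t$ and $u$. As in any regular
open algebra, for $D\subset P$ we have
\begin{equation}\label{dense}
(\forall t'\preceq t\;\;\exists u\in D\;\;u\preceq t')\Longrightarrow
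[t]\leqslant\bigvee_{u\in D}[u].
\end{equation}

Let $N_i(t)$ be the join of all $[u]$ such that $u\in P$ is obtained from some
$t'\preceq t$ by one round with the rule $(\Diamond_i)$. Note that
$N_i(t')\leqslant N_i(t)$ for $t'\preceq t$. Define
\[\Box_i b=\bigvee\{[t]\mid N_i(t)\leqslant b\},\qquad
v(p)=\bigvee\{[t]\mid p\in\Delta_t\}.\]
The operation $\Box_i$ is monotone and $\Box_i1=1$. If $N_i(t)\leqslant b$ and
$N_i(u)\leqslant c$, then $[t]\wedge[u]$ is either $0$ or $[t']$, where $t'$ is
the lower of $t$ and $u$. In the latter case $N_i(t')\leqslant b\wedge c$.
Therefore $\Box_ib\wedge\Box_ic\leqslant\Box_i(b\wedge c)$, and $\B$ is a modal
algebra.

We apply Lemma~\ref{graph} to the vertices $g=(t,\varphi)$ with
$\varphi\in\Delta_t$, where $\varphi_g=\varphi$ and $b_g=[t]$. There is an edge
$(t,\varphi)\to(u,\psi)$ if $u$ is obtained from some $t'\preceq t$ by one
round with an active link from $\varphi$ to $\psi$.

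For (a), note that $\bot\notin\Delta_t$, and that a position whose sequent
contains $\bar p$ is incomparable with every position whose sequent contains
$p$. Conditions (b) and (d) follow from \eqref{dense}, since Prover can make
$\varphi_g$ principal at any $t'\preceq t$. If $\varphi_g=\Box_i\psi$, then
$S_g(\psi)=N_i(t)$, and so $[t]\leqslant\Box_iS_g(\psi)$.

Let $\varphi_g=\Diamond_i\psi$, and suppose that
$[t]\wedge\Box_i\neg S_g(\psi)\neq0$. Then $N_i(t')\leqslant\neg S_g(\psi)$ for
some $t'$ comparable with $t$, and we may take $t'\preceq t$. Applying
$(\Diamond_i)$ to $\Diamond_i\psi$ at $t'$ yields a position $u$ with
$0\neq[u]\leqslant N_i(t')\wedge S_g(\psi)$, a contradiction. This proves (c).
A path violating (e), filled in with idle links, would be a $\mu$-thread in a
play consistent with Refuter's strategy. So (e) holds too.

We conclude that $[t]\leqslant v(\varphi)$ for all $\varphi\in\Delta_t$. The
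starting position gives $v(\bigwedge\Delta)\neq0$. Since Prover can introduce
$\xi\in\Sigma$ at any position, \eqref{dense} gives $v(\xi)=1$.
\end{proof}

Write $\Sigma;\Gamma\Vdash\varphi$ if, for every valuation $v$ in a standard
$\Lg$-algebra that sends all members of $\Sigma$ to $1$, the element
$v(\varphi)$ lies in the filter generated by $v(\Gamma)$.

\begin{theorem}[Algebraic completeness]\label{alg}
For all $\Sigma$, $\Gamma$ and $\varphi$,
\[\Sigma;\Gamma\vdash\varphi\Longleftrightarrow\Sigma;\Gamma\Vdash\varphi.\]
\end{theorem}
\begin{proof}
The implication from left to right holds by the definition of a standard
algebra. Suppose that $\Sigma;\Gamma\nvdash\varphi$. For each finite
$\Gamma_0\subset\Gamma$, Proposition~\ref{counter} gives a valuation in a
complete modal algebra that sends $\Sigma\cup\mathit{Ax}$ to $1$ but does not
send $\bigwedge\Gamma_0\to\varphi$ to $1$. Let $v$ be the induced valuation in
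the product of these algebras. The values of formulas under $v$ form a
subalgebra. It is standard by Proposition~\ref{sound}, and it is an
$\Lg$-algebra because $v$ sends $\mathit{Ax}$ to $1$. By construction, $v$
sends $\Sigma$ to $1$, and $v(\bigwedge\Gamma_0)\nleqslant v(\varphi)$ for
every finite $\Gamma_0\subset\Gamma$.
\end{proof}

\begin{proposition}\label{cons}
$\Lg\vdash\varphi$ if and only if $\emptyset\vdash_g\varphi$. Consequently,
$\Gamma\vdash_l\varphi$ if and only if $\emptyset;\Gamma\vdash\varphi$.
\end{proposition}
\begin{proof}
By Theorem~\ref{alg}, $\emptyset\vdash_g\varphi$ means that $\varphi$ is valid
in all standard $\Lg$-algebras. Theorems of $\Lg$ have this property.
Conversely, suppose that $\varphi$ has it, and let $\B$ be the powerset algebra
of an arbitrary Kripke frame. If $\Lg=\Km$, then $\varphi$ is valid in $\B$,
and Proposition~\ref{KW} applies. If $\Lg=\Sm$, then $\varphi$ is valid in
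$\B^*$, so $\varphi^*$ is valid in $\B$. Hence $\Km\vdash\varphi^*$. By
Lemma~\ref{star}, $\varphi$ and $\varphi^*$ have the same value in the
Lindenbaum--Tarski algebra of $\Sm$. Thus $\Sm\vdash\varphi$.
\end{proof}

\section{Completable algebras and topological completeness}\label{s4}
We now pass from complete algebras to powerset algebras and prove the main
results.

An \emph{$\Lg$-space} is a set $X$ with operations $\Box_i$ that make
$\mathcal P(X)$ an $\Lg$-algebra. The $\Km$-spaces are the neighbourhood frames
whose neighbourhood systems are filters, possibly improper. The $\Sm$-spaces
are the $I$-topological spaces $(X,(\tau_i)_{i\in I})$, with $\Box_i$ the
interior operator of $\tau_i$. Write $\Sigma;\Gamma\vDash\varphi$ if, for every
valuation in an $\Lg$-space that makes $\Sigma$ true everywhere, $\varphi$ is
true at each point where $\Gamma$ is true. Local consequence
$\Gamma\vDash_l\varphi$ is the case $\Sigma=\emptyset$, and global consequence
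$\Sigma\vDash_g\varphi$ is the case $\Gamma=\emptyset$.

Let $\Ult\B$ be the set of ultrafilters of $\B$, and let
$\widehat b=\{u\in\Ult\B\mid b\in u\}$.

\begin{proposition}\label{retract}
For every complete $\Lg$-algebra $\B$, the set $X=\Ult\B$ can be made into an
$\Lg$-space so that $b\mapsto\widehat b$ is an embedding of $\mu$-algebras.
\end{proposition}
\begin{proof}
By Lemma~\ref{star}, it is enough to treat $\Lg=\Km$. Sikorski's theorem
\cite{Sik48} states that a Boolean homomorphism from a subalgebra into a
complete Boolean algebra extends to the whole algebra. So there is a Boolean
homomorphism $r\colon\mathcal P(X)\to\B$ with $r(\widehat b)=b$ for all $b$.
Put
\[\Box_iY=\widehat{\Box_i\,r(Y)}.\]
This makes $\mathcal P(X)$ a modal algebra, and both $r$ and
$b\mapsto\widehat b$ commute with $\Box_i$ and $\Diamond_i$. We prove the
following by induction on a guarded term $\theta$, for all valuations $w$ in
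$\mathcal P(X)$ and $v$ in $\B$:
\begin{itemize}
\item[(a)] $r(w(\theta))=(r\circ w)(\theta)$;
\item[(b)] if $w(z)=\widehat{v(z)}$ for all variables $z$, then
$w(\theta)=\widehat{v(\theta)}$;
\item[(c)] if all free occurrences of $x$ in $\theta$ lie under modal
connectives, then $w(\theta)$ depends on $w(x)$ only through $r(w(x))$.
\end{itemize}
The atomic and Boolean cases are immediate, as are (a) and (b) in the modal
case. There (c) follows from (a) for the immediate subterm.

Let $\theta=\eta y.\theta'$. Put $F(Y)=w[y\mapsto Y](\theta')$ and
$f(b)=(r\circ w)[y\mapsto b](\theta')$. By guardedness and the induction
hypothesis,
\[r(F(Y))=f(r(Y)),\qquad F(Y)=F\bigl(\widehat{r(Y)}\bigr).\]
Hence $Y\mapsto r(Y)$ and $b\mapsto F(\widehat b)$ are mutually inverse
monotone mappings between the fixed points of $F$ and those of $f$. It follows
that $r(\eta F)=\eta f$, which is (a), and that $\eta F=F(\widehat{\eta f})$.
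Under the assumption of (b), we have $r\circ w=v$ and
$F(\widehat b)=\widehat{f(b)}$, so $\eta F=\widehat{\eta f}$. Under the
assumption of (c), the mapping $F$ itself depends on $w(x)$ only through
$r(w(x))$. This completes the induction.

By Proposition~\ref{KW}, (b) extends to all formulas.
\end{proof}

\begin{theorem}[Representation of $\mu$-algebras]\label{rep}
For an $\Lg$-algebra $\A$, the following are equivalent:
\begin{enumerate}
\item $\A$ is standard;
\item $\A$ embeds into a complete $\Lg$-algebra;
\item $\A$ embeds into the powerset algebra of an $\Lg$-space;
\item every countable subalgebra of $\A$ embeds into a complete $\Lg$-algebra.
\end{enumerate}
\end{theorem}
\begin{proof}
Proposition~\ref{retract} gives $(2)\Rightarrow(3)$, the implication
$(3)\Rightarrow(4)$ is trivial, and Proposition~\ref{sound} gives
$(4)\Rightarrow(1)$.

Assume (1). Take a language with a variable $p_a$ for each element $a$ of $\A$,
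and a valuation with $v(p_a)=a$. Let $\Sigma=\{\xi\mid v(\xi)=1\}$. For
$a\neq0$, the sequent $\{p_a\}$ has no $\infty$-derivation from $\Sigma$. By
Proposition~\ref{counter}, there is a valuation $v_a$ in a complete modal
algebra $\B_a$ that sends $\Sigma$ to $1$ and has $v_a(p_a)\neq0$. Put
$h_a(b)=v_a(p_b)$.

If a formula $\varphi(q_1,\dots,q_n)$ takes the value $b$ at $b_1,\dots,b_n$ in
$\A$, then $\Sigma$ contains
$\varphi(p_{b_1},\dots,p_{b_n})\leftrightarrow p_b$. So $h_a$ preserves the
values of all formulas. Since $h_a(a)\neq0$, these mappings together embed $\A$
into the complete algebra $\B=\prod_{a\neq0}\B_a$. For $\Lg=\Sm$, replace $\B$
with $\B^*$ by Lemma~\ref{star}.
\end{proof}

\begin{remark}
Our space consists of the ultrafilters of a complete extension of $\A$. For
$\SC$-algebras, the representation in \cite{Sham21} uses $\Ult\A$ itself. We do
not know whether this is possible for all standard $\mu$-algebras.
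\end{remark}

\begin{theorem}[Neighbourhood and topological completeness]\label{top}
For all $\Sigma$, $\Gamma$ and $\varphi$,
\[\Sigma;\Gamma\vdash\varphi\Longleftrightarrow\Sigma;\Gamma\Vdash\varphi
\Longleftrightarrow\Sigma;\Gamma\vDash\varphi.\]
\end{theorem}
\begin{proof}
The first equivalence is Theorem~\ref{alg}. Powerset algebras are standard, so
$\Vdash$ implies $\vDash$. Suppose that a valuation $v$ in a standard
$\Lg$-algebra refutes $\Sigma;\Gamma\Vdash\varphi$. By Theorem~\ref{rep}, we
may assume that this algebra is complete. Some ultrafilter $u$ includes
$v(\Gamma)$ and omits $v(\varphi)$. In the space given by
Proposition~\ref{retract}, the valuation $p\mapsto\widehat{v(p)}$ makes
$\Sigma$ true everywhere, $\Gamma$ true at $u$ and $\varphi$ false at $u$.
\end{proof}

Together with Proposition~\ref{cons}, this gives both forms of strong
completeness. The first one involves only finite derivations.

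\begin{corollary}
For all $\Sigma$, $\Gamma$ and $\varphi$,
\[\Gamma\vdash_l\varphi\Longleftrightarrow\Gamma\vDash_l\varphi,\qquad
\Sigma\vdash_g\varphi\Longleftrightarrow\Sigma\vDash_g\varphi.\]
\end{corollary}

\section{Completeness for the rational space}\label{s5}
In this section, $\Lg=\Sm$ and $\mathit{Var}$ is countable. We show that all
countermodels can be placed on one space.

An \emph{$i$-segment} is a subset of $\Q^I$ obtained by fixing all coordinates
except the $i$-th and letting the latter range over the rationals in a bounded
non-empty open interval with irrational ends. Its two \emph{endpoints} lie in
$\mathbb R^I$. We regard $\Q^I$ as an $I$-topological space whose $i$-th
topology has the $i$-segments as a base. For two agents, these are the
horizontal and vertical topologies of \cite{BBCS06}.

\begin{lemma}\label{LS}
Let $v$ be a valuation in an $I$-topological space $X$, and let $u_0\in X$.
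There are a countable set $X'\subset X$ containing $u_0$, second-countable
topologies $(\tau'_i)_{i\in I}$ on $X'$ and a valuation $v'$ in this space such
that $v'(\varphi)=v(\varphi)\cap X'$ for all formulas $\varphi$.
\end{lemma}
\begin{proof}
Take a countable elementary submodel $M$ of a sufficiently large $H(\lambda)$
that contains the space, $v$, $u_0$ and the set of terms. Let $X'=X\cap M$, and
let $\tau_i'$ have the base $\{U\cap M\mid U\in\tau_i\cap M\}$. For a valuation
$w\in M$, put $w'(z)=w(z)\cap M$ for all variables $z$. We show by induction on
$\theta$ that $w'(\theta)=w(\theta)\cap M$ for all such $w$. Note that
$w(\theta)\in M$.

The Boolean cases are clear. Let $Y\in M$ be a subset of $X$, and let
$u\in X'$. By elementarity, $u\in\Box_iY$ if and only if $u\in U\subset Y$ for
some $U\in\tau_i\cap M$. For such $U$, the inclusion $U\subset Y$ is equivalent
to $U\cap M\subset Y\cap M$. This settles the modal cases.

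Let $\theta=\mu x.\theta'$, and let $F$ and $G$ be the mappings defined by
$\theta'$ under $w$ and $w'$. Then $F\in M$, and $F(Y)\cap M=G(Y\cap M)$ for
$Y\in M$. So $\mu F\cap M$ is a fixed point of $G$ and includes $\mu G$.
Conversely, $F^\alpha\cap M\subset\mu G$ by induction on ordinals
$\alpha\in M$. Indeed, if $u\in F^\alpha\cap M$, elementarity gives
$\beta\in\alpha\cap M$ with
\[u\in F(F^\beta)\cap M=G(F^\beta\cap M)\subset G(\mu G)=\mu G.\]
Since $\mu F=F^\alpha$ for some $\alpha\in M$, we get $\mu F\cap M=\mu G$. The
case of $\nu$ is dual.
\end{proof}

\begin{lemma}\label{map}
Let $X$ be a countable $I$-topological space with first-countable topologies,
and let $u_0\in X$. There is a mapping $f\colon\Q^I\to X$ that takes the value
$u_0$ and is continuous and open with respect to the $i$-th topologies for
every $i\in I$.
\end{lemma}
\begin{proof}
We build $f$ in countably many stages. At each stage, $f$ is defined on a
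finite set $D$, and finitely many promises have been made. An
\emph{$i$-promise} is a pair $(J,U)$, where $J$ is an $i$-segment and
$\emptyset\neq U\in\tau_i$. We maintain three conditions:
\begin{itemize}
\item[(a)] $f(D\cap J)\subset U$ for every promise $(J,U)$;
\item[(b)] promised segments of different directions meet only in points of
$D$;
\item[(c)] if an $i$-promise $(J',U')$ is made after an $i$-promise $(J,U)$,
then the closure of $J'$ in $\mathbb R^I$ contains no endpoint of $J$, and
either $J'\cap J=\emptyset$, or $J'\subset J$ and $U'\subset U$.
\end{itemize}
Initially, one point is sent to $u_0$ and there are no promises. There are
three kinds of tasks.

\emph{Define $f$ at a given point $q\notin D$.} By (b) and (c), the promises
whose segments contain $q$ have one direction, and their open sets form a
finite chain. Choose $f(q)$ in the least of these sets, or arbitrarily if there
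are none.

\emph{Given $q\in D$, $i\in I$, $n\geqslant1$ and a member $V$ of a fixed
countable open $\tau_i$-base at $f(q)$, make an $i$-promise $(J,U)$ such that
$q\in J$, the length of $J$ is less than $1/n$, and $U\subset V$.} A segment of
another direction meets the $i$-th line through $q$ in at most one point. So we
can take $J\ni q$ so short that $J\setminus\{q\}$ misses $D$ and all promised
segments of other directions, and the closure of $J$ contains no endpoint of a
promised $i$-segment. Each promised $i$-segment then includes $J$ if it
contains $q$, and misses $J$ otherwise. Let $U$ be the intersection of $V$ and
the open sets of all $i$-promises whose segments contain $q$. By (a), we have
$f(q)\in U$.

\emph{Given an $i$-promise $(J,U)$ and $u\in U$, make $f$ take the value $u$ on
$J$.} By (c), the points of $J$ sufficiently close to an endpoint lie in no
$i$-segment promised later. Among them, choose a point $q$ outside $D$ and
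outside the promised segments of other directions, and set $f(q)=u$. Any other
promise whose segment contains $q$ is an earlier $i$-promise, so its open set
includes $U$.

Each step preserves (a)--(c) and creates countably many new tasks. Hence the
stages can be arranged so that every task is carried out. In the end, $f$ is
total, the promised $i$-segments form a base of the $i$-th topology, and
$f(J)=U$ for every promise $(J,U)$. Thus $f$ is open. The tasks of the second
kind make it continuous.
\end{proof}

\begin{theorem}[Completeness for $\Q^I$]\label{rat}
We have $\Sigma;\Gamma\vdash\varphi$ if and only if, for every valuation in
$\Q^I$ that makes $\Sigma$ true everywhere, $\varphi$ is true at each point
where $\Gamma$ is true.
\end{theorem}
\begin{proof}
Soundness is part of Theorem~\ref{top}. Suppose that
$\Sigma;\Gamma\nvdash\varphi$. By that theorem and Lemma~\ref{LS}, there is a
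countermodel $(X,v,u_0)$ to which Lemma~\ref{map} applies. The mapping
$f^{-1}\colon\mathcal P(X)\to\mathcal P(\Q^I)$ preserves complements and
arbitrary unions. It commutes with each $\Box_i$, because $f$ is continuous and
open. By induction on terms, with an inner induction on approximants and their
duals, it preserves the values of all terms. So $p\mapsto f^{-1}(v(p))$ gives a
countermodel at any point of $f^{-1}(u_0)$.
\end{proof}

In an $I$-topological space, $\nu x.(\E\varphi\wedge\E x)$ denotes the interior
of the value of $\varphi$ in $\bigcap_{i\in I}\tau_i$. This is the
interpretation of $\CK\varphi$ in \cite{Sham21}, where derivability in $\SC$
with the $\omega$-rule is shown to coincide with $\vDash$. Theorems~\ref{top}
and~\ref{rat} therefore have the following consequence.

\begin{corollary}
The logic $\SC$ is strongly locally complete for $\Q^I$. Its extension by the
$\omega$-derivations of \cite{Sham21} is strongly globally complete for $\Q^I$.
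\end{corollary}

\begin{remark}
The rationals cannot be replaced by the reals here. Kremer \cite{Kre15} proved
that bimodal $\mathsf{S4}$ is incomplete for $\mathbb R\times\mathbb R$ even
without fixed points.
\end{remark}

\section{Incompleteness of well-founded calculi}\label{s6}
It remains to explain why our derivations and our notion of a standard algebra
are more complicated than those for $\SC$. In this section, $\mathit{Var}$ is
countable, and either $\Lg=\Km$ or $|I|\geqslant2$. We denote the set of
formulas by $\mathit{Fm}$ and identify its subsets with points of $2^\N$.

For $W\subset2^\N\times\N^\N$ and $z\in2^\N$, consider the game in which two
players alternately choose natural numbers, and the first player wins if the
resulting sequence $a$ satisfies $(z,a)\in W$. Let $\Game W$ be the set of $z$
for which the first player has a winning strategy. The class $\Game\Sig n$
consists of the sets $\Game W$ with $W\in\Sig n$ (see
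\cite[Section 6D]{Mos09}). It is closed under continuous preimages. A universal
$\Sig2$ set yields a universal $\Game\Sig2$ set, and the complement of its
diagonal is not in $\Game\Sig2$. By determinacy, this complement has the form
$\Game W$ with $W\in\mathbf{\Pi}^0_2$. Hence
\begin{equation}\label{hier}
\Game\Sig3\not\subset\Game\Sig2 .
\end{equation}

\begin{theorem}[Complexity of global consequence]\label{compl}
For a variable $p$, the set $\{\Sigma\mid\Sigma\vdash_g\bar p\}$ belongs to
$\Game\Sig3$, and every set in $\Game\Sig3$ is a continuous preimage of it.
\end{theorem}
\begin{proof}
For the upper bound, code the moves of the game from Proposition~\ref{counter}
by natural numbers, and let the first player to move illegally lose. The
legality of a move depends on at most one bit of $\Sigma$. So Prover's winning
condition is $\Sig3$ jointly in $\Sigma$ and the play.

Now let $W\in\Sig3$. There are sets $S_k$ of pairs of finite sequences such
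that $(z,a)\in W$ if and only if, for some $k$, we have
$(z{\restriction}n,a{\restriction}n)\in S_k$ for infinitely many $n$. In the
tree of positions, replace each move of the second player by a series of binary
choices: play $0$ or wait, play $1$ or wait, and so on. Call the resulting tree
$T$. For each $k$, take the set of original positions $a$ with
$(z{\restriction}|a|,a)\in S_k$. For each original position of the second
player, take the set of its waiting nodes. List all these sets, in an order
independent of $z$, as $Q_0^z,Q_1^z,\dots$. Declare that the first player wins
a branch of $T$ if it meets some $Q_k^z$ infinitely often. Waiting forever
loses, so this game has the same winner as the original one.

If $|I|=1$, let $\blacksquare$ be the only box. Otherwise, take two agents
$1,2$ and a variable $d$, and let the agents alternate in the familiar way:
\[\blacksquare\theta=(d\wedge\Box_1(d\vee\theta))\vee
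(\bar d\wedge\Box_2(\bar d\vee\theta)).\]
Under any valuation, $\blacksquare$ preserves finite meets. Write
$\blacklozenge\varphi=\neg\blacksquare\neg\varphi$. Take further distinct
variables $q_k$ for $k\in\N$ and $p_t$ for $t\in T$, with $p$ assigned to the
root. Let $\Sigma_z$ consist of the formulas
\begin{itemize}
\item $p_t\to\blacklozenge p_{t'}$, where $t'$ is a child of a node $t$ of the
first player;
\item $p_t\to\blacklozenge p_{t'}\vee\blacklozenge p_{t''}$, where $t',t''$ are
the two children of a node $t$ of the second player;
\item $p_t\to q_k$, where $t\in Q_k^z$;
\item $\zeta_k=\mu x.\nu y.(\blacksquare x\vee(\bar q_k\wedge\blacksquare y))$,
where $k\in\N$.
\end{itemize}
The mapping $z\mapsto\Sigma_z$ is continuous. By Theorem~\ref{top}, it suffices
to show that $z\in\Game W$ if and only if $\Sigma_z\vDash_g\bar p$.

Suppose that $z\notin\Game W$. By determinacy, the second player has a winning
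strategy. We form a Kripke model on the subtree of nodes consistent with it.
Make $p_t$ true only at $t$, make $q_k$ true exactly on $Q_k^z$, and make $d$
true exactly at even depths. If $|I|=1$, use the child relation. Otherwise, let
the relations of agents $1$ and $2$ be the reflexive closures of the sets of
edges leaving even and odd depths respectively, and let the other relations be
equality. These relations are preorders. In either case we obtain an
$\Lg$-space in which $\blacksquare$ means ``at all children''.

The formulas of the first three kinds are true everywhere. If $\zeta_k$ fails
at a node, then a finite path leads from this node to a node of $Q_k^z$ with a
child at which $\zeta_k$ fails. Repeating this produces a branch that meets
$Q^z_k$ infinitely often, contrary to the choice of the strategy. So $\Sigma_z$
is true everywhere, while $p$ is true at the root.

Conversely, suppose that $v$ makes $\Sigma_z$ true everywhere in some
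$\Lg$-space and that $u_0\in v(p)$. Let $f_k$ be the mapping whose least fixed
point defines $v(\zeta_k)$, so that
\[f_k(Z)=\blacksquare Z\cup(v(\bar q_k)\cap\blacksquare f_k(Z)).\]
For a point $u$, let $\rho_k(u)$ be the least $\alpha$ with
$u\in f_k(f_k^\alpha)$. Let $Y_k(u)$ be $\{u'\mid\rho_k(u')<\rho_k(u)\}$ if
$u\in v(q_k)$, and $\{u'\mid\rho_k(u')\leqslant\rho_k(u)\}$ otherwise. The
displayed equation gives $u\in\blacksquare Y_k(u)$.

Against any strategy of the first player, we construct a play $t_0,t_1,\dots$
and points $u_n\in v(p_{t_n})$. Given $t_n$ and $u_n$, take a child $t_{n+1}$
with $u_n\in v(\blacklozenge p_{t_{n+1}})$, following the strategy if $t_n$
belongs to the first player. Since
$u_n\in\blacksquare\bigcap_{k\leqslant n}Y_k(u_n)$, there is a point
\[u_{n+1}\in v(p_{t_{n+1}})\cap\bigcap_{k\leqslant n}Y_k(u_n).\]
For $n\geqslant k$, we have $\rho_k(u_{n+1})\leqslant\rho_k(u_n)$, with strict
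inequality when $t_n\in Q_k^z$. Thus the play meets each $Q_k^z$ finitely
often, and the strategy is not winning. Hence $z\notin\Game W$.
\end{proof}

An \emph{analytic calculus} $R$ consists of an arbitrary set of axioms and an
analytic subset of $\mathit{Fm}^\N\times\mathit{Fm}$, whose members are rule
instances with countably many premises. Finitary rules are included by
repeating premises. Write $\Sigma\vdash_R\varphi$ if $\varphi$ has a
well-founded derivation in $R$ from assumptions in $\Sigma$.

\begin{corollary}\label{nowf}
There is no analytic calculus $R$ such that $\vdash_R$ coincides with
$\vDash_g$.
\end{corollary}
\begin{proof}
By Theorem~\ref{compl} and \eqref{hier}, it suffices to show that
$\{\Sigma\mid\Sigma\vdash_R\bar p\}$ is in $\Game\Sig2$. This is an instance of
Solovay's connection between such games and inductive definitions (see
\cite[Section 7C]{Mos09}); we give the argument. For each $\varphi$, fix a tree
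$T_\varphi$ on $\mathit{Fm}\times\N$ whose infinite branches project onto the
sequences of premises that yield $\varphi$.

The first player starts by claiming $\bar p$. He wins at once if his current
claim $\varphi$ is an axiom or belongs to $\Sigma$. Otherwise, he builds a
branch of $T_\varphi$ step by step, and loses if he leaves the tree. After each
step, the second player either passes or challenges one of the premises listed
so far, which becomes the new claim. The first player wins an infinite legal
play if it has finitely many challenges. His winning condition is $\Sig2$.

If $\Sigma\vdash_R\bar p$, he wins by following a well-founded derivation.
Suppose that $\Sigma\nvdash_R\bar p$ and that he has a winning strategy.
Whenever a new claim is underivable, the strategy must answer perpetual passing
with a full rule instance, and this instance has an underivable premise. The
second player can wait for that premise and challenge it. In this way she makes
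infinitely many challenges and wins, a contradiction.
\end{proof}

\begin{corollary}
There is a countable $\Lg$-algebra that satisfies \eqref{omega} for every
mapping $f$ defined by a term with parameters, but does not embed into a
complete $\Lg$-algebra.
\end{corollary}
\begin{proof}
Let $R$ be the analytic calculus that extends $\Lg$ by the rule
\[\frac{\varphi_0\to\theta[\varphi_1/x]\qquad\varphi_1\to\theta[\varphi_2/x]
\qquad\dots}{\varphi_0\to\nu x.\theta}.\]
Complete algebras satisfy \eqref{omega}, since its premise implies
$\bigvee_ja_j\leqslant f(\bigvee_ja_j)$. Hence $\vdash_R$ is contained in
$\vDash_g$. By Corollary~\ref{nowf}, there are $\Sigma$ and $\varphi$ with
$\Sigma\vDash_g\varphi$ and $\Sigma\nvdash_R\varphi$. The Lindenbaum--Tarski
algebra of $\{\psi\mid\Sigma\vdash_R\psi\}$ is countable and satisfies
\eqref{omega}. Its canonical valuation sends $\Sigma$ to $1$ but does not send
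$\varphi$ to $1$. By Theorem~\ref{top}, this algebra is not standard, and by
Theorem~\ref{rep}, it has no complete extension.
\end{proof}

\end{document}
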